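# A short proof that Construction $\pi_A$ lattices achieve the Poltyrev limit under multistage decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Narayanan proved that Construction $\pi_A$ yields lattices that are good for channel coding under multistage decoding. We give a short proof from first principles. At each stage, the number of candidates that can beat the correct one is at most a ratio of two Gaussian sums. Random parity checks remove these candidates, and the ratios telescope to give the required volume. The proof uses no entropy, channel capacity or coding theorem. It works for arbitrary distinct primes in any order and gives an explicit bound in every dimension.

## 1. The theorem

### Lattices

Let $p_1,\dots,p_L$ be distinct primes. Put $q_0=1$, $q_l=p_1\cdots p_l$ and $q=q_L$. The *Construction $\pi_A$ lattice* of linear codes $C_l\subseteq\mathbb F_{p_l}^N$ is

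$$\Lambda=\{x\in\mathbb Z^N:\ x\bmod p_l\in C_l\ \text{ for } l=1,\dots,L\}.$$

By the Chinese remainder theorem, this is the lattice defined in [1]. Its volume $\operatorname{Vol}(\Lambda)$ is its index in $\mathbb Z^N$.

### The multistage decoder

A point $x\in\Lambda$ is sent and $y=x+z$ is received, where $z\sim\mathcal N(0,\eta^2I_N)$. For $0\le l\le L$ define

$$w_l(t)=\sum_{j\in q_l\mathbb Z}e^{-(t+j)^2/2\eta^2},\qquad W_l(z)=\prod_{i=1}^N w_l(z_i)=\sum_{v\in q_l\mathbb Z^N}e^{-\|z+v\|^2/2\eta^2}.$$

Up to a constant factor, $W_l$ is the density of $z$ modulo $q_l$.

Stage $l$ starts with an estimate of $x$ modulo $q_{l-1}$. Each codeword $c\in C_l$ extends this estimate to a unique class $u$ modulo $q_l$ with $u\equiv c\pmod{p_l}$. The stage chooses the class with the largest *score* $W_l(y-u)$, breaking ties uniformly at random. After stage $L$, the decoder rounds $y$ to the nearest point of the chosen class modulo $q$.

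Thus stage $l$ is maximum-likelihood decoding of the single code $C_l$, with the later levels treated as uncoded. This is the decoder of [1, Appendix A]. It is also the serial modulo decoder of [1, Section VII] with maximum-likelihood component decoders.

Let $P_e(\Lambda,\eta)$ be the probability that the output differs from $x$. By linearity it does not depend on $x$. A sequence $\Lambda_N\subset\mathbb R^N$ is *good for channel coding under multistage decoding* if, for every fixed $\theta<1$,

$$P_e(\Lambda_N,\eta)\to0\quad\text{uniformly over}\quad \eta^2\le\theta\,\frac{\operatorname{Vol}(\Lambda_N)^{2/N}}{2\pi e}.$$

In particular, after the lattices are scaled to volume 1, the error probability tends to zero for every $\eta^2<1/(2\pi e)$.

The main theorem of Huang and Narayanan [1, Theorem 13] says that such a sequence exists. We prove it with the primes prescribed in advance.

**Theorem 1.** *For each $N$, let any ordered list of distinct primes be given, with product $q=q(N)$. Suppose that*

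$$q/\sqrt{\ln N}\to\infty\qquad\text{and}\qquad \ln q=o(N).$$

*Then there are Construction $\pi_A$ lattices $\Lambda_N$ over these primes that are good for channel coding under multistage decoding.*

The dimension may run along a subsequence. Hence every sequence of prime lists with $q\to\infty$, which is the setting of [1], is covered: take $N=q$, for example.

## 2. Previous proofs and what is new

Poltyrev [4] established the limit $\operatorname{Vol}^{2/N}=2\pi e\eta^2$. Loeliger [5] reached it by averaging over codes modulo one large prime, and Ordentlich and Erez [6] gave an elementary treatment of that case. Forney, Trott and Chung [2] developed the multilevel theory, on which polar lattices [7] are also based.

The simplest previous proof I know of the multistage theorem for Construction $\pi_A$ is the original one in [1]. It has four ingredients:

1. the chain rule for mutual information;
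2. a verification, written for odd primes, that the channel at each level is regular in the sense of Delsarte and Piret;
3. the Delsarte–Piret theorem [3] that linear codes achieve the capacity of regular channels;
4. the analysis in [2] that turns capacity-achieving codes for lattice partition channels into lattices approaching the Poltyrev limit.

Later work extends Construction $\pi_A$ to Hurwitz integers [8] and multiquadratic fields [9], using Loeliger's averaging method. Averaging over the whole lattice controls joint decoding, but does not by itself control the separate stages. For example, take $p_1=2$, $C_1=\mathbb F_2^N$, and a good code $C_2$ modulo a large prime. The lattice is good under nearest-point decoding, yet stage 1 fails.

**What is new.** We replace all four ingredients by one counting bound and one telescoping product. The proof in Section 3 invokes no result from the literature. It also gives a finite-length bound (Theorem 2), allows the prime 2, and specifies how $q$ may grow with $N$, which [1] leaves unspecified. Section 5, which the proof does not need, shows that our lower growth condition on $q$ is necessary.

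**Credit for ideas.** Random parity checks go back to Elias [10]. Step 2 below is the standard random-binning estimate for source coding with side information (see Gallager [11] and Hayashi and Watanabe [12]), and we prove it in full. Periodized Gaussians are used in this way in [2], and our telescoping product is a pointwise version of the additivity of capacities there. The simplification comes from Step 1, which bounds the total cost of all levels at once by a single Gaussian integral.

## 3. The proof

For $\sigma>0$ and $0<\rho<1$, put

$$B(\sigma,\rho)=\frac1\rho\left(\frac{(1+\sigma\sqrt{2\pi})^\rho}{\sqrt{1-\rho}}-1\right).$$

**Theorem 2.** *Let $p_1,\dots,p_L$ be distinct primes, and let $N\ge1$, $\sigma>0$, $0<\rho<1$ and $k\ge2$. There is a Construction $\pi_A$ lattice $\Lambda\subseteq\mathbb Z^N$ over these primes such that*

$$\operatorname{Vol}(\Lambda)\le q^{1+k/\rho}\,e^{NB(\sigma,\rho)}$$

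*and*

$$P_e(\Lambda,\eta)\le 2^{2-k}+2Ne^{-q^2/8\sigma^2}\qquad\text{for all }0<\eta\le\sigma .$$

*Proof.* Let $e_l(\eta)$ be the error probability of stage $l$ when it is given the correct class of $x$ modulo $q_{l-1}$. In Steps 1–3 we take $\eta=\sigma$. Define

$$R_l(t)=\frac{w_{l-1}(t)}{w_l(t)}\ \ge 1,\qquad a_l=\mathbb E\,R_l(z_1)^\rho-1 .$$

**Step 1: the ratios telescope.** A largest term of the sum $w_0(t)$ is at most 1. Every other term is at most the integral of $e^{-s^2/2\sigma^2}$ over the adjacent unit interval on the side of that largest term. These intervals do not overlap, so $w_0(t)\le1+\sigma\sqrt{2\pi}$. Keeping only the term $j=0$ gives $w_L(t)\ge e^{-t^2/2\sigma^2}$. Hence

$$\prod_{l=1}^L R_l(t)=\frac{w_0(t)}{w_L(t)}\le(1+\sigma\sqrt{2\pi})\,e^{t^2/2\sigma^2}.$$

Numbers $b_l\ge1$ satisfy $\sum_l(b_l-1)\le\prod_l b_l-1$. Apply this to $b_l=R_l(z_1)^\rho$ and take expectations. Since $\mathbb E\,e^{\rho z_1^2/2\sigma^2}=(1-\rho)^{-1/2}$, we obtain

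$$\sum_{l=1}^L a_l\le\rho\,B(\sigma,\rho).\tag{1}$$

**Step 2: one stage.** Let $C_l=\ker H_l$, where $H_l$ is a uniformly random $r_l\times N$ matrix over $\mathbb F_{p_l}$. The candidates at stage $l$ are the classes $x-v$, where

$$v\in V=q_{l-1}\mathbb Z^N/q_l\mathbb Z^N\qquad\text{and}\qquad H_lv\equiv0\pmod{p_l}.$$

The score of $x-v$ is $W_l(z+v)$, and $v=0$ is the correct choice.

Fix $z$. The classes in $V$ partition $q_{l-1}\mathbb Z^N$, so $\sum_{v\in V}W_l(z+v)=W_{l-1}(z)$. Therefore the number of $v\in V$ with $W_l(z+v)\ge W_l(z)$ is at most

$$\frac{W_{l-1}(z)}{W_l(z)}=\prod_{i=1}^NR_l(z_i).$$

A nonzero $v\in V$ is nonzero modulo $p_l$, because $p_l\nmid q_{l-1}$. It therefore passes the parity checks with probability $p_l^{-r_l}$. Use the union bound, the inequality $\min(1,b)\le b^\rho$, and the independence of the $z_i$:

$$\mathbb E_{H_l}\,e_l(\sigma)\le\mathbb E_z\min\Big(1,\ p_l^{-r_l}\prod_{i=1}^NR_l(z_i)\Big)\le p_l^{-\rho r_l}(1+a_l)^N\le p_l^{-\rho r_l}e^{Na_l}.\tag{2}$$

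**Step 3: the volume.** Let $r_l$ be the least integer for which the right side of (2) is at most $p_l^{-k}$. Fix a matrix $H_l$ with $e_l(\sigma)\le p_l^{-k}$. By the minimality of $r_l$,

$$p_l^{r_l}\le p_l^{1+k/\rho}e^{Na_l/\rho}.$$

The lattice $\Lambda$ is the kernel of a homomorphism $\mathbb Z^N\to\prod_l\mathbb F_{p_l}^{r_l}$. So, whatever the ranks of the $H_l$, inequality (1) gives

$$\operatorname{Vol}(\Lambda)\le\prod_{l=1}^Lp_l^{r_l}\le q^{1+k/\rho}e^{NB(\sigma,\rho)}.$$

**Step 4: the error probability.** Let $\eta\le\sigma$. Being a maximum-likelihood rule, stage $l$ is optimal for recovering a uniform codeword of $C_l$ from $y$ modulo $q_l$. One competing rule adds independent Gaussian noise of variance $\sigma^2-\eta^2$ and then applies the rule for $\sigma$. Thus $e_l(\eta)\le e_l(\sigma)\le p_l^{-k}$.

If the decoder fails, then either some stage is the first to err, or all stages are correct and some $|z_i|\ge q/2$. Hence

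$$P_e(\Lambda,\eta)\le\sum_{l=1}^Lp_l^{-k}+2Ne^{-q^2/8\sigma^2}.$$

The primes are distinct, so $\sum_lp_l^{-k}\le2^{2-k}\sum_{n\ge2}n^{-2}\le2^{2-k}$. ∎

*Proof of Theorem 1.* The quantity $B(\sigma,\rho)$ is a difference quotient at $\rho=0$. As $\rho\to0$ it tends to $\ln(1+\sigma\sqrt{2\pi})+\tfrac12$, so

$$e^{B(\sigma,\rho)}\to\sigma\sqrt{2\pi e}+\sqrt e .$$

Given $\varepsilon>0$, take $\sigma=1/\varepsilon$. Choose $\rho$ with $e^{B(\sigma,\rho)}<(1+\varepsilon)\sigma\sqrt{2\pi e}$, and choose $k\ge 2$ with $2^{2-k}<\varepsilon$.

These constants do not depend on $N$. The hypotheses on $q$ therefore give $q^{(1+k/\rho)/N}\to1$ and $Ne^{-q^2/8\sigma^2}\to0$. For all large $N$, the lattice of Theorem 2 thus has $\operatorname{Vol}(\Lambda)^{1/N}\le(1+\varepsilon)\sigma\sqrt{2\pi e}$, and it has $P_e(\Lambda,\eta)\le\varepsilon$ for all $\eta\le\sigma$. In particular,

$$P_e(\Lambda,\eta)\le\varepsilon\qquad\text{whenever}\qquad\eta^2\le\frac{\operatorname{Vol}(\Lambda)^{2/N}}{(1+\varepsilon)^2\,2\pi e}.$$

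Letting $\varepsilon\to0$ sufficiently slowly with $N$ gives the required sequence. ∎

## 4. Remarks

The same argument gives the statements that accompany the theorem in [1].

**Most codes work.** The volume bound holds for every choice of the matrices $H_l$. By (2) and Markov's inequality, random matrices satisfy $\sum_le_l(\sigma)\le2^{2-k}/\delta$ with probability at least $1-\delta$.

**Each level approaches its mutual information.** In one coordinate of stage $l$ with uniform input, the posterior probability of the correct symbol is $1/R_l(z_i)$. The mutual information of that level is therefore $\ln p_l-\mathbb E\ln R_l(z_1)$.

Fix the primes and take $k=\rho^2N$. Then $e_l(\sigma)$ is exponentially small in $N$, and $C_l$ has rate at least $(1-\rho)\ln p_l-a_l/\rho-o(1)$. This approaches the mutual information as $\rho\to0$, because $(R_l^\rho-1)/\rho$ decreases to $\ln R_l$.

**Gaussian and Eisenstein integers.** Replace $\mathbb Z$ by $\mathbb Z[i]$ or $\mathbb Z[\omega]$, of covolume $A$ in $\mathbb C$. Use distinct prime ideals, let $p_l$ denote their norms, and put $q=\prod_l p_l$. Step 2 is unchanged. The other estimates change as follows.

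- In Step 1, the Gaussian integral is $(1-\rho)^{-1}$. A Riemann sum gives $\sup w_0=(1+o(1))\,2\pi\sigma^2/A$ as $\sigma\to\infty$.
- In Step 3, the volume is $A^N$ times the index.
- In Step 4, each norm occurs at most twice, so $2^{2-k}$ is doubled. The product ideal has minimum distance $\sqrt q$, so rounding fails with probability at most $Ne^{-q/8\sigma^2}$.

If $q/\ln N\to\infty$ and $\ln q=o(N)$, we obtain $\operatorname{Vol}(\Lambda)^{1/N}\le(1+\varepsilon)2\pi e\sigma^2$ with error probability at most $\varepsilon$. This is the Poltyrev limit in real dimension $2N$.

## 5. The lower growth condition is necessary

**Proposition 3.** *If Construction $\pi_A$ lattices $\Lambda_N\subseteq\mathbb Z^N$ are good for channel coding under multistage decoding, or even under nearest-point decoding, then $q/\sqrt{\ln N}\to\infty$.*

*Proof.* Let $d(z)$ be the probability of correct decoding given the noise $z$, with ties broken uniformly. For either decoder, $d$ vanishes outside $[-q/2,q/2]^N$, and $\sum_{x\in\Lambda_N}d(y-x)=1$ for every $y$. Put

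$$s_N=\operatorname{Vol}(\Lambda_N)^{1/N}/\sqrt{2\pi e}\ \ge\ 1/\sqrt{2\pi e}.$$

At $\eta=s_N/2$, the success probability is at most $\Pr(|G|\le q/s_N)^N$, where $G$ is standard normal. Since $\Pr(|G|>\sqrt{\ln N})=N^{-1/2+o(1)}$, goodness forces $q>s_N\sqrt{\ln N}$ for large $N$. It remains to show that $s_N\to\infty$.

Suppose instead that $s_N\to s\in(0,\infty)$ along a subsequence. Let $g$ be the $\mathcal N(0,\eta^2)$ density, and put

$$\varphi(t)=\sum_{j\in\mathbb Z}g(t+j),\qquad \Delta(\eta)=\int_0^1\varphi\ln\varphi .$$

The density $\varphi$ on $[0,1]$ is not constant, since its first Fourier coefficient is $e^{-2\pi^2\eta^2}$. So $\Delta(\eta)>0$ by Jensen's inequality. As $\Delta$ is continuous, we can fix $\eta<s$ and $\delta>0$ such that

$$\mathbb E\ln\frac{\varphi(z_1)}{g(z_1)}=\Delta(\eta)+\ln(\eta\sqrt{2\pi e})>\ln(s\sqrt{2\pi e})+2\delta .$$

By the law of large numbers, with probability $1-o(1)$ along the subsequence,

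$$\prod_i g(z_i)\le \frac{e^{-\delta N}}{\operatorname{Vol}(\Lambda_N)}\prod_i\varphi(z_i).$$

The function $\prod_i\varphi(z_i)$ is $\mathbb Z^N$-periodic with mean 1, and the $\Lambda_N$-translates of $d$ sum to 1. Hence $\int d(z)\prod_i\varphi(z_i)\,dz=\operatorname{Vol}(\Lambda_N)$. The success probability is therefore at most $o(1)+e^{-\delta N}$. Since $\eta<s$, this contradicts goodness. ∎

This determines how small the component fields can be. The prime number theorem states that $\sum_{p\le t}\ln p\sim t$. By Proposition 3, the largest prime must then be at least $(\tfrac12-o(1))\ln\ln N$. Theorem 1 attains $(\tfrac12+o(1))\ln\ln N$: take the primes $2,3,5,\dots$ until their product exceeds $\sqrt{\ln N}\,\ln\ln N$.

## References

[1] Y.-C. Huang and K. R. Narayanan, "Construction $\pi_A$ and $\pi_D$ lattices: Construction, goodness, and decoding algorithms," *IEEE Trans. Inf. Theory* 63 (2017). arXiv:1506.08269.

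[2] G. D. Forney, Jr., M. D. Trott and S.-Y. Chung, "Sphere-bound-achieving coset codes and multilevel coset codes," *IEEE Trans. Inf. Theory* 46 (2000).

[3] P. Delsarte and P. Piret, "Algebraic constructions of Shannon codes for regular channels," *IEEE Trans. Inf. Theory* 28 (1982).

[4] G. Poltyrev, "On coding without restrictions for the AWGN channel," *IEEE Trans. Inf. Theory* 40 (1994).

[5] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory* 43 (1997).

[6] O. Ordentlich and U. Erez, "A simple proof for the existence of 'good' pairs of nested lattices," *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1209.5083.

[7] L. Liu, Y. Yan, C. Ling and X. Wu, "Construction of capacity-achieving lattice codes: Polar lattices," *IEEE Trans. Commun.* 67 (2019). arXiv:1411.0187.

[8] J. G. F. Souza, S. I. R. Costa and C. Ling, "Multilevel lattice codes from Hurwitz quaternion integers," arXiv:2401.10773.

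[9] J. G. F. Souza, C. Li and C. Ling, "Construction $\pi_A$ over multiquadratic fields for compound block-fading wiretap channels," arXiv:2604.12703.

[10] P. Elias, "Coding for noisy channels," *IRE Convention Record*, part 4 (1955).

[11] R. G. Gallager, "Source coding with side information and universal coding," M.I.T. report (1976).

[12] M. Hayashi and S. Watanabe, "Finite-length analyses for source and channel coding on Markov chains," arXiv:1309.7528.
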